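# Smooth attractors and arbitrary conductivities in the thermostated driven Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deterministic, time-reversible thermostats link microscopic chaos to nonequilibrium transport, and one would like to know which of these links are independent of the thermostat. Klages gave counterexamples to the identity between phase space contraction and entropy production, and singled out the fractality of the attractor as the last candidate for a universal property. We prove that this property fails too. For the periodic Lorentz gas in a weak field we construct a smooth reversible thermostat that acts by friction only and keeps the kinetic energy constant within any given tolerance. Its unique steady state is chaotic and has a smooth positive density on a smooth attractor. Both the Ohmic current and the contraction rate can be prescribed at will. The construction uses one reservoir variable. Without such a variable the conductivity is still arbitrary, but a quadratic inequality bounds the contraction rate from below and forces a fractal steady state whenever the conductivity is nonzero. Every pair of values allowed by this inequality occurs.

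## I. Introduction and outline

### A. Thermostated steady states and the question of universality

A particle driven by an external field reaches a nonequilibrium steady state (NSS) only if it can give heat to a reservoir. The best understood example is the periodic Lorentz gas with a Gaussian thermostat. In weak fields it obeys Ohm's law and the Einstein relation, its phase space contraction equals the entropy production given by Joule's heat, and its NSS has a non-integer dimension [Che93]. The rigorous theory has since been extended to general small forces. It covers the existence of the NSS [Che01, Che08, Dem13], Green–Kubo and dimension formulas [Che13], and the fluctuation theorem [Dem18].

Klages [Kla03] asked which of these features belong to thermostated systems as such. His non-ideal Gaussian thermostat violates the identity between contraction and entropy production, and with it the Lyapunov sum rule for the conductivity. Other violations were found in [Coh98, Wag99, Rat00, Ben01]. All the deterministic models he examined showed fractal attractors, so he proposed fractality as the one remaining candidate for universality. He also called for more general relations between chaos and transport. Fractal attractors have been regarded as the signature of reversible dissipative dynamics from [Hol87] to [Hoo20].

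The non-fractal examples known to us leave this proposal intact. Periodic attractors at strong fields are not chaotic, and stochastic reservoirs [Gol85] are not deterministic. The reversible Axiom C maps of Bonetto and Gallavotti [Bon97] can have smooth attracting sets, but they are abstract maps with no field and no heat flow.

### B. Outline of this paper

We settle both points for the weakly driven Lorentz gas. Theorem 1 gives a reversible thermostat with a chaotic, current-carrying, non-fractal NSS. Theorem 2 determines exactly which conductivities and contraction rates are possible without a reservoir variable. In particular, the identity and the Einstein relation can fail by any factor at leading order in the field. For comparison, we show that the non-ideal thermostat of [Kla03] violates the identity only at the next order.

Chapter II states the results. Chapter III contains the main step, an approximation theorem for the stationary Liouville equation. Chapters IV and V construct and analyze the thermostats, and Chapter VI returns to the question of universality.

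## II. The driven periodic Lorentz gas and its thermostats

### A. The model

A particle of unit mass and charge reflects elastically from a periodic array of disjoint, smooth, convex scatterers of positive curvature in the plane. The horizon is finite: every straight line meets the interior of a scatterer. The field is $\boldsymbol\varepsilon=\varepsilon\hat{\mathbf x}$, and we call its direction horizontal. A *free segment* joins two scatterers and touches none in between. We assume:

**(H)** No horizontal free segment is tangent to scatterers at both ends.

This excludes only finitely many field directions. It holds in the standard setting of [Kla03], with unit disks on a triangular lattice of spacing between $2$ and $4/\sqrt3$ and the field along a nearest-neighbor direction. There a tangent to one row of disks cuts through the next row between any two points of tangency.

Write $\mathbf v=v\mathbf e$ with $\mathbf e=(\cos\theta,\sin\theta)$. Let $\tilde\Omega$ be the space of pairs $(\mathbf r,\theta)$ for the infinite table, and $\Omega$ its quotient by the lattice. Brackets $\langle\cdot\rangle$ denote the normalized Lebesgue average on $\Omega$. Integrals over $\tilde\Omega$ use the same density. Put

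$$X=\mathbf e\cdot\nabla_{\mathbf r},\qquad V=\partial_\theta\ \text{ at fixed }\mathbf r .$$

A function is *even* or *odd* according to its behavior under $\theta\mapsto\theta+\pi$. It is *admissible* if it is smooth up to the boundary and takes the same value just before and just after a reflection.

Fix a temperature $T$. Let $\mathbf D$ be the diffusion matrix of the field-free gas at speed $\sqrt T$, so that the displacement has covariance asymptotic to $2\mathbf Dt$. It is positive definite [Bun91].

### B. Friction thermostats

Let $\Theta(\mathbf r,\theta,\zeta)>0$ be smooth and admissible. Here $\zeta$ is an optional reservoir variable on a circle, with its own equation of motion. A *friction thermostat* is defined by

$$\dot{\mathbf r}=\mathbf v,\qquad \dot{\mathbf v}=\boldsymbol\varepsilon-\alpha\mathbf v,\qquad 
\alpha=\frac{\boldsymbol\varepsilon\cdot\mathbf v}{v^2}-\frac12\frac{d}{dt}\ln\Theta . \tag{1}$$

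Since $\dot\theta=-\varepsilon\sin\theta/v$ whatever $\alpha$ is, this defines $\alpha$ as an explicit function of the state. The dynamics preserves the constraint $v^2=T\Theta$, and we take this surface as the phase space. The reservoir never exerts a transverse force. At zero field the particle therefore follows ordinary billiard paths, and there is no current.

The choice $\Theta=1$ is the Gaussian thermostat. We call a friction thermostat *$\eta$-close to the Gaussian one* if

$$|\Theta-1|+|\alpha-\boldsymbol\varepsilon\cdot\mathbf v/v^2|<\eta$$

everywhere. Time reversal is $(t,\mathbf v,\zeta)\mapsto(-t,-\mathbf v,-\zeta)$.

In an NSS, $\mathbf J$ is the mean velocity and $dS=\varepsilon J_x/T$ is the entropy production. The average phase space contraction rate $\kappa$ is the sum of the Lyapunov exponents, so contraction means $\kappa<0$.

### C. Main results

**Theorem 1.** *Assume (H) and fix $K,\eta>0$. There is $\varepsilon_0>0$ such that, for all $|\varepsilon|<\varepsilon_0$, all vectors $|\boldsymbol\sigma|\le K$ and all $0\le\gamma\le K$, there is a time-reversible friction thermostat with one reservoir variable, $\eta$-close to the Gaussian one, with the following properties.*

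*(a) There are a smooth invariant three-dimensional manifold $\mathcal A$ and an invariant probability measure $\mu$ with a smooth, strictly positive density on $\mathcal A$. For Lebesgue-almost every initial condition, time averages of continuous observables converge to their $\mu$-averages.*

*(b) The collision map on $\mathcal A$ is exponentially mixing. The Lyapunov exponents of $\mu$ are $\lambda,0,-\lambda,-\gamma$, with $\lambda>0$.*

*(c) $\mathbf J=\boldsymbol\sigma\varepsilon$ and $\kappa=-\gamma$, exactly.*

By (a), the Hausdorff, information and all Rényi dimensions of the NSS equal $3$.

For the second result we allow forces in any direction but no reservoir variable. A *regular thermostat* is a dynamics on $\Omega$ whose speed $v_\varepsilon>0$ and path curvature $h_\varepsilon$ are smooth in $(\mathbf r,\theta,\varepsilon)$. We require $v_\varepsilon$ to be admissible and even and $h_\varepsilon$ to be odd, which makes the dynamics reversible. We also require $h_0=0$ and $\langle1/v_0\rangle=1/\sqrt T$, so that the zero-field diffusion matrix is $\mathbf D$. The ideal and non-ideal Gaussian thermostats are regular.

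**Theorem 2.** *(a) Every regular thermostat satisfies $\mathbf J=\boldsymbol\sigma\varepsilon+o(\varepsilon)$ and $-\kappa=k\varepsilon^2+o(\varepsilon^2)$, where*

$$k\ \ge\ \boldsymbol\sigma\cdot\mathbf D^{-1}\boldsymbol\sigma\ \ge\ \sigma_x^2/D_{xx}. \tag{2}$$

*Its NSS has Hausdorff dimension $3-k\varepsilon^2/\lambda_0+o(\varepsilon^2)$, where $\lambda_0$ is the positive Lyapunov exponent at zero field.*

*(b) Assume (H). For every $\mathbf n\in\mathbb R^2$ and $\eta>0$ there is a regular friction thermostat, $\eta$-close to the Gaussian one for small $\varepsilon$, with*

$$\boldsymbol\sigma=\mathbf D\mathbf n,\qquad k=\mathbf n\cdot\mathbf D\mathbf n .$$

*Consequently the attainable pairs $(\sigma_x,k)$ are exactly those with $k\ge\sigma_x^2/D_{xx}$.*

Inequality (2) has the form of the thermodynamic uncertainty relation of Barato and Seifert [Bar15]. Part (a) follows quickly from the formulas of [Che13]. The main new statements are Theorem 1 and the converse (b).

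### D. Results taken from the literature

**(L1)** The field-free billiard flow on the infinite table $\tilde\Omega$ is recurrent and ergodic [Sim89, Sch98, Con99]; see also [Len03].

**(L2)** Let a unit-speed particle move with a path curvature $h(\mathbf r,\theta)$ that is small in $C^2$. Its collision map $F$ is uniformly hyperbolic. The images of any smooth probability density converge to a single exponentially mixing SRB measure $\mu_F$. This does not require reversibility [Che01; Dem13, Sec. 2].

Let $\nu$ be the normalized Liouville measure on the collision space. If $A$ and $G$ are Hölder continuous on the domains of continuity of $F$, then

$$|\nu(A\circ F^n\,G)-\mu_F(A)\nu(G)|\le C\vartheta^n\|A\|\,\|G\|,\qquad\vartheta<1,$$

in the corresponding Hölder norms, uniformly in small $h$ [Che08; Dem13; Che13, Lemma 2.1]. Integrals of smooth functions along a free flight belong to this class, with uniformly bounded norms. We use this estimate only for odd $h$.

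**(L3)** For a regular thermostat the Hausdorff dimension of the NSS is $2+\lambda_+/|\lambda_-|=3-|\kappa|/\lambda_0+o(\varepsilon^2)$ [Che13, Theorem 2.4].

## III. Solving the Liouville equation at almost constant kinetic energy

Under Eq. (1) without $\zeta$, the paths have curvature $h=-\varepsilon\sin\theta/(T\Theta)$. With arc length as time, a stationary density satisfies $X\rho+V(h\rho)=0$. The substitution

$$\rho=1+\varepsilon w/T,\qquad\Theta=\rho/b$$

turns this into a linear equation that no longer contains the field:

$$Xw=V(b\sin\theta). \tag{3}$$

For thermostats on closed surfaces, related cohomological equations were used to prove that no smooth invariant density exists [Dai07]. We show that Eq. (3) can be solved with $b$ arbitrarily close to $1$.

Let $\mathcal U$ be the set of phase points with $\mathbf r$ in the interior of the table and $\sin\theta\neq0$.

**Proposition.** *Assume (H). For all $\mathbf a,\mathbf j\in\mathbb R^2$ and $\delta>0$ there are an admissible $w$ and a $\beta\in C_c^\infty(\mathcal U)$ on $\Omega$ such that*

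$$Xw=\mathbf a\cdot\mathbf e+V(\beta\sin\theta),\qquad\langle w\mathbf e\rangle=\mathbf j,\qquad|\beta|+|X\beta|<\delta. \tag{4}$$

*If $\mathbf j=0$, both functions can be chosen even.*

We work first on the infinite table. Write $g\simeq g'$ if $g-g'=Xw$ for an admissible $w$ with compact support in $\tilde\Omega$. For such a $w$ the incoming and outgoing boundary fluxes cancel. Applying this to $w$ and to $\mathbf rw$ gives

$$\int Xw=0,\qquad\int w\,\mathbf e=-\int\mathbf r\,Xw. \tag{5}$$

In particular, equivalent functions have equal integrals.

### A. Moving a function along trajectories

Let $\Phi^t$ be the unit-speed billiard flow. An orbit segment is *clean* if it contains no tangency, its endpoints included.

**Lemma 1.** *Suppose a clean orbit segment, forward or backward, joins $z\in\tilde\Omega$ to an interior point $z'$. For each neighborhood $N'$ of $z'$ there is a neighborhood $N$ of $z$ such that every $g\in C_c^\infty(N)$ is equivalent to some $g'\in C_c^\infty(N')$.*

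*Proof.* Let $z'=\Phi^{t_0}z$ with $t_0>0$; the backward case follows by time reversal. Take a smooth $\chi$ that equals $1$ on $[0,t_0-t_1]$ and $0$ on $[t_0+t_1,\infty)$, with $t_1$ small. Set

$$w=\int_0^\infty\chi(t)\,g\circ\Phi^{-t}\,dt,\qquad g'=-\int_0^\infty\chi'(t)\,g\circ\Phi^{-t}\,dt. \tag{6}$$

Differentiation along the flow gives $Xw=g-g'$.

For small $N$, only a thin tube of orbits around the given segment contributes. All collisions in this tube are transversal, so their times depend smoothly on the phase point. Each integral is thus a finite sum of integrals of smooth functions between smooth limits. Hence $w$ and $g'$ are smooth up to the boundary. The two phase points of a reflection have the same past, so $w$ is admissible. Finally, $g'$ is supported in $N'$ if $N$ and $t_1$ are small. ∎

Since $-\int\chi'=1$, the functions $g$ and $g'$ have the same integral along each orbit of the tube.

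### B. The local problem

Introduce coordinates $s=\mathbf r\cdot\mathbf e$ and $p=\mathbf r\cdot(-\sin\theta,\cos\theta)$. In the variables $(s,p,\theta)$ the volume is a constant multiple of $ds\,dp\,d\theta$, and

$$X=\partial_s,\qquad V=\partial_\theta+p\,\partial_s-s\,\partial_p .$$

A *box* is a set $U=I\times\Sigma$ with compact closure in $\mathcal U$, where $I$ is an open $s$-interval and $\Sigma$ an open rectangle in $(p,\theta)$.

**Lemma 2.** *Let $U$ be a box and let $g\in C_c^\infty(U)$ have zero integral. For every $\delta>0$ there is $q\in C_c^\infty(U)$ with $g\simeq Vq$ and $|q|+|Xq|<\delta$.*

*Proof.* For functions in $C_c^\infty(U)$ write $\bar g=\int g\,ds$. If $\bar g=0$, then $g$ is the $s$-derivative of a function supported in $U$, so $g\simeq0$.

Let $\mathcal D$ be the space of functions in $C_c^\infty(\Sigma)$ with zero integral. By integrating in one variable after the other, each $G\in\mathcal D$ can be written as $\operatorname{div}Z$, with $Z$ smooth, compactly supported in $\Sigma$, and $\sup|Z|\le C\sup|G|$. Equip $\mathcal D$ with the norm

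$$\|G\|_*=\inf\{\sup|Z|:\ Z\in C_c^\infty(\Sigma;\mathbb R^2),\ \operatorname{div}Z=G\}.$$

We claim that the subspace

$$\mathcal C=\{\bar g:\ g\in C_c^\infty(U),\ g\simeq0\}$$

is dense in $\mathcal D$. By the Hahn–Banach theorem it suffices to show that a bounded linear functional $\Lambda$ on $\mathcal D$ that vanishes on $\mathcal C$ is zero.

Fix $G_0\in C_c^\infty(\Sigma)$ with integral $1$. Then $u(G)=\Lambda(G-G_0\int G)$ defines a distribution on $\Sigma$, and $|u(\operatorname{div}Z)|\le\|\Lambda\|\sup|Z|$. The gradient of $u$ is therefore a finite measure. It follows that $u$ is a locally integrable function.

Regard $\Sigma$ as the cross-section $\{s=s_0\}$ of $U$, for some $s_0\in I$. By (L1) the first return map $P$ to $\Sigma$ is defined almost everywhere, preserves area and is ergodic. For almost every $z$, the orbit from $z$ to $Pz$ is clean and misses the edge of $\Sigma$. Then $P$ is a smooth diffeomorphism near $z$.

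Let $H$ be smooth and supported near such a $z$. Apply Lemma 1 to the product of $H$ with a narrow bump in $s$ of integral $1$. Since integrals along orbits are preserved, $H-H\circ P^{-1}\in\mathcal C$. Hence

$$\int uH=\int u\,(H\circ P^{-1})=\int(u\circ P)\,H .$$

So $u\circ P=u$ almost everywhere near $z$, and, by a countable covering, almost everywhere on $\Sigma$. Ergodicity makes $u$ constant, so $\Lambda=0$. This proves the claim.

We can therefore write $\bar g=G+\partial_pZ^p+\partial_\theta Z^\theta$ with $G\in\mathcal C$ and $\sup|Z|$ as small as we wish. Fix $\phi_0,\phi_1\in C_c^\infty(I)$ with

$$\int\phi_0=1,\quad\int s\phi_0=0,\quad\int\phi_1=0,\quad\int s\phi_1=-1,$$

and put $q=\phi_0(s)Z^\theta+\phi_1(s)Z^p$. Then

$$\overline{Vq}=\partial_\theta\bar q-\partial_p\overline{sq}=\partial_\theta Z^\theta+\partial_pZ^p .$$

Thus $\overline{g-Vq}\in\mathcal C$, which by the first paragraph gives $g\simeq Vq$. Finally, $|q|+|Xq|\le C\sup|Z|$, with $C$ depending only on $\phi_0$ and $\phi_1$. ∎

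### C. The global problem

Call a horizontal free segment *exceptional* if each of its ends meets a scatterer tangentially or perpendicularly. There are finitely many such segments per lattice cell. Let $B\subset\tilde\Omega$ consist of all tangent phase points on the boundary and all phase points that point along an exceptional segment, in either direction. This set is closed and disjoint from $\mathcal U$.

Every $z\notin B$ is joined to $\mathcal U$ by a clean orbit segment. This is immediate if $\sin\theta\ne0$. Otherwise $z$ lies on a horizontal free segment with an oblique end, and the reflection at that end gives a non-horizontal direction.

**Lemma 3.** *Let $g\in C_c^\infty(\tilde\Omega)$ vanish near $B$ and have zero integral. There is a compact set $\mathcal K\subset\mathcal U$ such that for every $\delta>0$ we have $g\simeq Vq$, with $q$ smooth, supported in $\mathcal K$, and $|q|+|Xq|<\delta$.*

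*Proof.* A partition of unity and Lemma 1 give $g\simeq g_1+\dots+g_m$, with each $g_i$ supported in a box $U_i$. By (L1), a clean orbit segment joins each $U_i$ to $U_1$. Using Lemma 1 again, move a bump of integral $\int g_i$ from $U_i$ to $U_1$ for each $i>1$. Afterwards every $g_i$ has zero integral, and Lemma 2 applies in each box. ∎

*Proof of the Proposition.* Let $\Pi$ denote summation over all lattice translates. It commutes with $X$ and $V$, and $\langle\Pi g\rangle=\int g$.

In both steps below we will set $\beta=-\Pi q/\sin\theta$, with $q$ from Lemma 3. The compact set $\mathcal K$ does not depend on the size of $q$. So $|\sin\theta|$ is bounded below on it, and the number of overlapping translates is bounded. Hence $|\beta|+|X\beta|$ can be made arbitrarily small.

*Step 1: $\mathbf j=0$.* Split $B$ into pieces of two kinds:

- for each scatterer, its tangent phase points together with the exceptional segments tangent to it;
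- each segment that is perpendicular at both ends, taken in both directions.

By (H), these pieces are pairwise disjoint. They are compact, invariant under reflection, and form finitely many lattice orbits. Choose one piece $B_i$ from each orbit.

Choose an admissible cutoff $\psi_i\in C_c^\infty(\tilde\Omega)$ that equals $1$ near $B_i$ and $0$ near all other pieces. To obtain one, start from any smooth cutoff $\psi$ and replace it by $\psi+\frac12\chi_c(\psi\circ R-\psi)$. Here $R$ reflects the velocity in the tangent at the nearest boundary point, and $\chi_c(\mathbf r)$ equals $1$ on the boundary and vanishes outside a sufficiently thin collar.

The periodic admissible function $W=\sum_i\Pi(\psi_i\,\mathbf a\cdot\mathbf r)$ differs from $\mathbf a\cdot\mathbf r$ by a constant near each piece. Hence $\mathbf a\cdot\mathbf e-XW$ vanishes near $B$, and it has zero mean. Multiply it by a function $\phi\in C_c^\infty(\mathbb R^2)$ with $\Pi\phi=1$. Lemma 3 gives

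$$\phi\,(\mathbf a\cdot\mathbf e-XW)=X\tilde w+Vq .$$

Applying $\Pi$ yields the first equation in (4), with $w=W+\Pi\tilde w$.

Under $\theta\mapsto\theta+\pi$ the quantities $X$, $\mathbf e$ and $\sin\theta$ all change sign. So the equation remains true if we replace $w$ and $\beta$ by their even parts. For even $w$ we have $\langle w\mathbf e\rangle=0$.

*Step 2: $\mathbf a=0$.* Take $g_0\in C_c^\infty(\mathcal U)$ with integral $1$ and a lattice vector $\boldsymbol\ell$. Apply Lemma 3 to $g=g_0-g_0(\cdot-\boldsymbol\ell)$, obtaining $g=X\tilde w+Vq$. Since $\int\mathbf r\,Vq=0$, Eq. (5) gives

$$\int\tilde w\,\mathbf e=-\int\mathbf r\,g=\boldsymbol\ell .$$

Also $\Pi g=0$. Therefore $w=\Pi\tilde w$ solves (4) with $\mathbf a=0$ and $\mathbf j=\boldsymbol\ell$.

The lattice spans $\mathbb R^2$, so linear combinations of the solutions from the two steps give the general case. ∎

### D. Summary

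1. Integration along trajectories reduces the Liouville equation to a problem on a small cross-section.
2. Any obstruction to solving it with a uniformly small correction would be a non-constant invariant function. Ergodicity excludes this.
3. The current of the solution can be prescribed separately.

## IV. A time-reversible thermostat with a smooth attractor

We now prove Theorem 1. Throughout this chapter the constants in $O(\delta)$ depend only on $K$ and $T$.

### A. Construction of the thermostat

Fix a small $\delta$. The Proposition with $\mathbf a=\hat{\mathbf x}$ and $\mathbf j=0$ gives even functions $w_0$ and $b_0=1+\beta_0$ such that

$$Xw_0=V(b_0\sin\theta). \tag{7}$$

With $\mathbf a=0$ and $\mathbf j=\hat{\mathbf x},\hat{\mathbf y}$ it gives two further pairs $(w_x,\beta_x)$ and $(w_y,\beta_y)$. For $c\in[\frac12,2]$ put

$$w=cw_0+\sqrt T(\sigma_xw_x+\sigma_yw_y),\qquad b=cb_0+\sqrt T(\sigma_x\beta_x+\sigma_y\beta_y).$$

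These functions solve Eq. (3), and $\langle w\mathbf e\rangle=\sqrt T\boldsymbol\sigma$.

Let $\rho=1+\varepsilon w/T$. Choose $\varepsilon_0$ so small that $|\rho-1|+|X\rho|<\delta$ for all permitted $\varepsilon$, $c$ and $\boldsymbol\sigma$. Then $\sqrt{\rho b}=\sqrt c+O(\delta)$. By the intermediate value theorem we can fix $c=1+O(\delta)$ so that

$$\langle\sqrt{\rho b}\,\rangle=1. \tag{8}$$

The function $\Theta_+=\rho/b$ is admissible, and $|\Theta_+-1|+|X\Theta_+|=O(\delta)$.

To obtain reversibility we borrow the device of [Bon97], a reservoir with one attracting and one repelling state. Take an odd smooth function $m(\zeta)$ on the circle, with $|m|\le1$ and $m=1$ near $\zeta=\pi/2$. Complete Eq. (1) by

$$\dot\zeta=\gamma\cos\zeta+\cos^3\zeta,\qquad
\Theta=\frac{1+m(\zeta)}2\,\Theta_+(\mathbf r,\theta)+\frac{1-m(\zeta)}2\,\Theta_+(\mathbf r,\theta+\pi). \tag{9}$$

Both right-hand sides are invariant under $(\theta,\zeta)\mapsto(\theta+\pi,-\zeta)$. Hence $\alpha$ changes sign under time reversal, and the system is reversible.

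Moreover, $\Theta-1$, $X\Theta$ and $\partial_\zeta\Theta$ are $O(\delta)$, and

$$\frac{d\Theta}{dt}=v\,X\Theta-\frac{\varepsilon\sin\theta}{v}\,V\Theta+\dot\zeta\,\partial_\zeta\Theta .$$

Taking first $\delta$ and then $\varepsilon_0$ small enough makes the thermostat $\eta$-close to the Gaussian one.

### B. Attractor, Lyapunov exponents and electrical conductivity

Let $\mathcal A=\Omega\times\{\pi/2\}$. On $\mathcal A$ the paths have curvature $h=-\varepsilon b\sin\theta/(T\rho)$, and

$$X\rho+V(h\rho)=\frac\varepsilon T\,[Xw-V(b\sin\theta)]=0 .$$

Since $\rho$ is admissible, reflections also preserve the flux. So $\rho$ is an invariant density for the flow parametrized by arc length.

In physical time the invariant density is proportional to $\rho/v=\sqrt{\rho b/T}$. By Eq. (8), the invariant probability measure $\mu$ has the smooth positive density $\sqrt{\rho b}$. Its current is

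$$\mathbf J=\big\langle\sqrt{\rho b}\;v\,\mathbf e\big\rangle=\sqrt T\,\langle\rho\,\mathbf e\rangle=\frac{\varepsilon}{\sqrt T}\,\langle w\,\mathbf e\rangle=\boldsymbol\sigma\varepsilon .$$

With $\delta$ fixed, $\|h\|_{C^2}=O(\varepsilon)$. After decreasing $\varepsilon_0$ we may apply (L2). The collision map on $\mathcal A$ preserves the smooth measure $\rho\,d\nu$, which after normalization must equal $\mu_F$. The map is therefore hyperbolic and exponentially mixing, and $\mu$ is ergodic. Because a smooth positive density is preserved, the exponents within $\mathcal A$ are $\lambda,0,-\lambda$.

Near $\mathcal A$ the system is the direct product of this flow with the equation for $\zeta$. The linearization of the latter at $\pi/2$ gives the exponent $-\gamma$. Thus $\kappa=-\gamma$, which proves (b) and (c).

Finally, let $\zeta(0)\ne-\pi/2$. Then $\zeta(t)\to\pi/2$, and after a finite time $m(\zeta(t))=1$. From then on the particle follows exactly the flow on $\mathcal A$. For fixed $\zeta(0)$, the motion up to that time is a piecewise smooth diffeomorphism of $\Omega$, so preimages of null sets are null. Birkhoff's theorem for $\mu$ now gives (a). ∎

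### C. Summary

1. The choice $\boldsymbol\sigma=\mathbf D\hat{\mathbf x}/T$ and $\gamma=\sigma_x\varepsilon^2/T$ makes Ohm's law, the Einstein relation, the identity $-\kappa=dS$ and the Lyapunov sum rule hold exactly. The attractor is nevertheless smooth.
2. The choice $\gamma=0$ with $\sigma_x>0$ gives a chaotic NSS that produces entropy with no average phase space contraction.
3. For $0<\gamma<\lambda$ the Kaplan–Yorke formula returns $4-\gamma/\lambda$, although the dimension is $3$. A non-integer Kaplan–Yorke dimension thus does not establish fractality.

## V. Thermostats without a reservoir variable

### A. A relation between contraction and transport

We prove Theorem 2(a) by the Kawasaki argument of [Che93, Che13]. Parametrize orbits by arc length. For a smooth function $a$, let $I_a$ be its integral along a free flight. Its steady-state average per unit length is $\langle a\rangle_\varepsilon=\mu_F(I_a)/\mu_F(I_1)$.

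The Jacobian of $F$ with respect to $\nu$ is $e^{-Y}$, where $Y=I_{-Vh}$. Thus $\nu(A)=\nu(A\circ F\,e^{-Y})$ for every bounded $A$. Telescoping gives

$$\mu_F(I_a)=\nu(I_a)+\sum_{n\ge1}\nu\big(I_a\circ F^n\,(1-e^{-Y})\big). \tag{10}$$

The factor $1-e^{-Y}$ has zero mean and Hölder norm $O(\varepsilon)$. By (L2), the $n$th term is $O(\varepsilon\vartheta^n)$. In particular $\langle a\rangle_\varepsilon\to\langle a\rangle$, and the mean speed tends to $\sqrt T$.

Now let $a$ be odd. Reversing a free flight changes the sign of $I_a$ and has Jacobian $e^{-Y}$. Therefore

$$\nu(I_a)=-\nu(I_ae^{-Y})=\tfrac12\,\nu\big(I_a(1-e^{-Y})\big).$$

Define the odd function $f$ by $-Vh_\varepsilon=\varepsilon f+O(\varepsilon^2)$. Divide Eq. (10) by $\varepsilon$ and use dominated convergence. The result is

$$\langle a\rangle_\varepsilon=\varepsilon\,C(a,f)+o(\varepsilon),\qquad 
C(a,f)=\frac1{2\nu(I_1)}\sum_{n\in\mathbb Z}\nu(I_a\circ F^n\,I_f)\Big|_{\varepsilon=0}. \tag{11}$$

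Here we used that the terms $n$ and $-n$ agree by reversibility.

The form $C$ is half the asymptotic covariance, per unit length, of integrals along field-free orbits. It is therefore symmetric and positive semidefinite, and $\sqrt T\,C(e_i,e_j)=D_{ij}$. It vanishes when one argument is $Xw$ with $w$ admissible, because the integrals of $Xw$ along orbits are bounded.

The current and the contraction rate are the mean speed times $\langle\mathbf e\rangle_\varepsilon$ and $\langle Vh_\varepsilon\rangle_\varepsilon$, respectively. The $\varepsilon^2$ coefficient of $Vh_\varepsilon$ is odd, so it contributes only $o(\varepsilon^2)$. Hence

$$\boldsymbol\sigma=\sqrt T\,C(\mathbf e,f),\qquad k=\sqrt T\,C(f,f). \tag{12}$$

For every vector $\mathbf n$ it follows that

$$0\le\sqrt T\,C(f-\mathbf n\cdot\mathbf e,\,f-\mathbf n\cdot\mathbf e)=k-2\,\mathbf n\cdot\boldsymbol\sigma+\mathbf n\cdot\mathbf D\mathbf n .$$

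Minimizing over all $\mathbf n$, and over horizontal $\mathbf n$ only, gives Eq. (2). The dimension formula follows from (L3). ∎

### B. Every permitted pair occurs

Take $b_0$ and $w_0$ from Eq. (7). Take an even solution $(w_1,\beta_1)$ of Eq. (4) with $\mathbf a=-T\mathbf n$ and $\mathbf j=0$. Put $b=cb_0+\beta_1$, and choose $c=1+O(\delta)$ so that $\langle\sqrt b\rangle=1$.

Then $\Theta=1/b$ defines a regular friction thermostat. As in Section IV.A, it is $\eta$-close to the Gaussian one for small $\delta$ and $\varepsilon$. Its curvature is $h_\varepsilon=-\varepsilon b\sin\theta/T$, so

$$f=\frac1TV(b\sin\theta)=\mathbf n\cdot\mathbf e+\frac1TX(cw_0+w_1).$$

The last term does not contribute to Eq. (12). Hence $\boldsymbol\sigma=\mathbf D\mathbf n$ and $k=\mathbf n\cdot\mathbf D\mathbf n$.

For $\mathbf n=(\sigma/D_{xx})\hat{\mathbf x}+t\,\mathbf D^{-1}\hat{\mathbf y}$ this gives

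$$\sigma_x=\sigma,\qquad k=\sigma^2/D_{xx}+t^2(\mathbf D^{-1})_{yy}.$$

As $\sigma$ and $t$ vary, these values fill the region $k\ge\sigma_x^2/D_{xx}$. The parameter $t$ adds a transverse current. This completes the proof of Theorem 2. ∎

### C. The non-ideal Gaussian thermostat revisited

At $T=1$ the non-ideal Gaussian thermostat of [Kla03, Sec. VI.A] has unit speed and curvature $h_\varepsilon=-\varepsilon\sin\theta/(1+\varepsilon\cos^2\theta)$. Expanding,

$$-Vh_\varepsilon=\varepsilon\cos\theta-\frac{\varepsilon^2}4(\cos\theta+3\cos3\theta)+\varepsilon^3f_3+O(\varepsilon^4),$$

with $f_3$ odd.

On the triangular lattice of disks, rotation by $2\pi/3$ preserves both $C$ and $\cos3\theta$, while the three rotated copies of $\cos\theta$ sum to zero. So $C(\cos3\theta,\cos\theta)=0$. Eq. (11) now gives $\langle\cos3\theta\rangle_\varepsilon=o(\varepsilon)$ and $J_x=D_{xx}\varepsilon+o(\varepsilon)$. Therefore

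$$-\frac{\kappa}{dS}=1-\frac\varepsilon4+o(\varepsilon). \tag{13}$$

This proves, for small $\varepsilon>0$, the inequality $-\kappa<dS$ that was observed numerically in [Kla03].

### D. Summary

1. The non-ideal Gaussian thermostat satisfies the identity in the limit of weak fields. The first correction is independent of the density of scatterers.
2. The thermostats of Theorem 2(b) with $\mathbf n=\xi\hat{\mathbf x}/T$ have $\sigma_x=\xi D_{xx}/T$ and $-\kappa/dS\to\xi$, for any real $\xi\neq0$. For $\xi<0$ the current runs against the field.

## VI. Concluding remarks

### A. Which chaos and transport properties are universal?

1. **Fractal attractors.** They are not universal among deterministic, time-reversible thermostats. This remains so if one demands pure friction, an almost constant kinetic energy, a unique chaotic NSS and the Einstein relation. They are universal for regular thermostats with $\boldsymbol\sigma\ne0$, where the loss of dimension is at least $\varepsilon^2\,\boldsymbol\sigma\cdot\mathbf D^{-1}\boldsymbol\sigma/\lambda_0$ to leading order.

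2. **Contraction and transport.** With a reservoir variable, the current and the rate $\kappa\le0$ are independent. For regular thermostats, the only constraint on the pair $(\sigma_x,k)$ is the inequality $k\ge\sigma_x^2/D_{xx}$. If the Einstein relation holds, it reads $-\kappa\ge dS$ to leading order.

3. **Linear response.** The linear conductivity is not fixed by the scatterers and the temperature. It takes every value among thermostats that are arbitrarily close to the Gaussian one in the sense of Section II.B.

One cannot strengthen Theorem 1 to an NSS that has a density in the full phase space. If such a measure attracted almost every initial condition, its time reverse would also be invariant and absolutely continuous. The two would then coincide, and the current would vanish.

### B. Limitations and open questions

Our results concern universality and make no claim about typical thermostats. The friction coefficient depends on the position and is adapted to the table, and the Hahn–Banach argument gives no formula for it. Closeness to the Gaussian thermostat refers to $\Theta$ and $\alpha$, not to their derivatives. The admissible range of fields depends on the tolerance $\eta$.

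It remains open whether a smooth current-carrying attractor can arise from a position-independent thermostat, and whether the construction extends to interacting particles.

## References

- [Bar15] A. C. Barato and U. Seifert, Phys. Rev. Lett. **114**, 158101 (2015).
- [Ben01] G. Benettin and L. Rondoni, Math. Phys. Electron. J. **7**, 1 (2001).
- [Bon97] F. Bonetto and G. Gallavotti, *Reversibility, coarse graining and the chaoticity principle*, Commun. Math. Phys. **189**, 263 (1997).
- [Bun91] L. A. Bunimovich, Ya. G. Sinai and N. I. Chernov, Russ. Math. Surveys **46**, 47 (1991).
- [Che93] N. I. Chernov, G. L. Eyink, J. L. Lebowitz and Ya. G. Sinai, Commun. Math. Phys. **154**, 569 (1993).
- [Che01] N. Chernov, *Sinai billiards under small external forces*, Ann. Henri Poincaré **2**, 197 (2001).
- [Che08] N. Chernov, *Sinai billiards under small external forces II*, Ann. Henri Poincaré **9**, 91 (2008).
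- [Che13] N. Chernov, H.-K. Zhang and P. Zhang, *Electrical current in Sinai billiards under general small forces*, J. Stat. Phys. **153**, 1065 (2013); arXiv:1308.5283.
- [Coh98] E. G. D. Cohen and L. Rondoni, Chaos **8**, 357 (1998).
- [Con99] J.-P. Conze, Ergodic Theory Dynam. Systems **19**, 1233 (1999).
- [Dai07] N. S. Dairbekov and G. P. Paternain, *Entropy production in thermostats II*, J. Stat. Phys. **127**, 887 (2007).
- [Dem13] M. F. Demers and H.-K. Zhang, *A functional analytic approach to perturbations of the Lorentz gas*, Commun. Math. Phys. **324**, 767 (2013); arXiv:1210.1261.
- [Dem18] M. F. Demers, L. Rey-Bellet and H.-K. Zhang, Commun. Math. Phys. **363**, 699 (2018); arXiv:1712.01112.
- [Gol85] S. Goldstein, C. Kipnis and N. Ianiro, J. Stat. Phys. **41**, 915 (1985).
- [Hol87] B. L. Holian, W. G. Hoover and H. A. Posch, Phys. Rev. Lett. **59**, 10 (1987).
- [Hoo20] W. G. Hoover and C. G. Hoover, Regul. Chaotic Dyn. **25**, 412 (2020).
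- [Kla03] R. Klages, *Microscopic chaos and transport in thermostated dynamical systems*, arXiv:nlin/0309069 (2003).
- [Len03] M. Lenci, *Aperiodic Lorentz gas: recurrence and ergodicity*, Ergodic Theory Dynam. Systems **23**, 869 (2003).
- [Rat00] K. Rateitschak, R. Klages and W. G. Hoover, J. Stat. Phys. **101**, 61 (2000).
- [Sch98] K. Schmidt, C. R. Acad. Sci. Paris Sér. I **327**, 837 (1998).
- [Sim89] N. Simányi, Banach Center Publ. **23**, 265 (1989).
- [Wag99] C. Wagner, R. Klages and G. Nicolis, Phys. Rev. E **60**, 1401 (1999).
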